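# The Exact Capacity of Modern Hopfield Networks on a Hidden Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity of the exponential Hopfield model for patterns from a hidden manifold model with any measurable activation of at most linear growth. For ReLU we prove that replica symmetry is exact at every temperature and latent dimension. For other activations, the formula of Achilli et al. (2025) is a lower bound that can be off by an arbitrarily large factor.

## 1 Introduction

An associative memory is judged by the number of patterns it can retrieve. This number is linear in the size $N$ for the network of Hopfield (1982), polynomial for those of Krotov and Hopfield (2016), and exponential for those of Demircigil et al. (2017) and Ramsauer et al. (2021). For the last model, the Modern Hopfield Network (MHN), Lucibello and Mézard (2024) found the exponent for Gaussian and spherical patterns through a Random Energy Model (REM; Derrida, 1981).

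Achilli et al. (2025) extended this computation to the Hidden Manifold Model (HMM) of Goldt et al. (2020). Their result rests on two unproved steps: a replica-symmetric (RS) ansatz, and a Legendre transform that presumes a convex rate function. The related collapse time of diffusion models on an HMM (George et al., 2025) reduces to Bayes-optimal inference, where replica symmetry is a theorem (Barbier et al., 2019). The MHN lacks that structure. Agliari et al. (2026) study HMM data in a different exponential architecture. We know of no earlier rigorous determination of the MHN capacity for a non-linear HMM.

In this paper we dispense with both assumptions. Theorem 1 gives the capacity for a general activation, including ReLU, tanh and sign. Theorem 2 shows that replica symmetry holds for ReLU at all parameter values. It also proves, for ReLU, the increase of capacity with latent dimension that Achilli et al. observed numerically. Theorem 3 solves the limit of a low-dimensional manifold and shows that the Legendre transform can fail. The one deep external input is the recent Parisi formula for the spherical perceptron with random potentials (Fu and Sohn, 2026), stated in Appendix A.

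## 2 The Random Energy Model with a truncated moment

Retrieval only requires knowing whether a sum of random weights is small or large. A single truncated moment decides this, without any convexity assumption. The device is familiar from random coding (Polyanskiy et al., 2010). Below, "w.h.p." means with probability tending to one as $N\to\infty$.

**Lemma 1.** Let $Y_1,\dots,Y_n\ge0$ be i.i.d. given some disorder $\omega$, and put $\pi_N=\mathbb E[\min(1,Y_1)\mid\omega]$. Suppose $N^{-1}\log n\to\alpha$ and $-N^{-1}\log\pi_N\to a$ in probability. Fix $0<c<|\alpha-a|$. Then w.h.p. $\sum_\mu Y_\mu\le e^{-cN}$ if $\alpha<a$, and $\sum_\mu Y_\mu\ge e^{cN}$ if $\alpha>a$.

*Proof.* Given $\omega$, the sum $\sum_\mu\min(1,Y_\mu)$ has mean $n\pi_N$ and variance at most $n\pi_N$. If $\alpha<a$, Markov's inequality bounds it by $e^{-cN}<1$, and then no term is truncated. If $\alpha>a$, Chebyshev's inequality shows that it exceeds $n\pi_N/2$. ∎

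## 3 Modern Hopfield Networks

Fix $\alpha,\lambda>0$. The network stores $P=\lfloor e^{\alpha N}\rfloor$ patterns $\xi^\mu\in\mathbb R^N$ in the energy
$$E(x)=-\frac1\lambda\log\sum_\mu e^{\lambda x\cdot\xi^\mu}+\frac12\|x\|^2 .$$
Its update rule is $T(x)=x-\nabla E(x)=\sum_\mu p_\mu(x)\xi^\mu$, with normalized weights $p_\mu(x)\propto e^{\lambda x\cdot\xi^\mu}$.

In the HMM, $\xi^\mu=\xi(z^\mu)$ with $\xi(z)=\sigma(Fz/\sqrt D)$. The matrix $F\in\mathbb R^{N\times D}$ and the vectors $z^\mu\in\mathbb R^D$ have independent standard Gaussian entries. We let $D/N\to\kappa\in(0,\infty)$; Achilli et al. call this ratio $\alpha_D$. The activation $\sigma$ is any Borel function with $|\sigma(u)|\le L(1+|u|)$. Throughout, $y,g,g'$ are independent standard Gaussians and $r^2=\mathbb E\sigma(y)^2$.

### 3.1 The signal-to-noise argument

The pattern $\xi^1$ is retrieved when its own term dominates the sum in $E$ near $\xi^1$. Setting $H(z)=\xi^1\cdot(\xi(z)-\xi^1)$, we have
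$$p_1(\xi^1)^{-1}=1+\sum_{\mu\ge2}e^{\lambda H(z^\mu)} .$$
By Lemma 1 with $\omega=(F,z^1)$, the capacity is the decay rate of
$$\pi_N=\mathbb E_z\min\big(1,e^{\lambda H(z)}\big). \tag{1}$$

Achilli et al. work instead with $\zeta(\beta)=\lim N^{-1}\mathbb E\log\mathbb E_z e^{\beta\xi^1\cdot\xi(z)}$. Their REM free energy equals $\inf_{0<\beta\le\lambda}(\alpha+\zeta(\beta))/\beta$. Equating it to $r^2$ gives the threshold
$$\alpha_{\rm Leg}(\lambda)=\sup_{0\le\beta\le\lambda}\{\beta r^2-\zeta(\beta)\}. \tag{2}$$

### 3.2 Patterns from the Hidden Manifold Model

We classify a competing latent vector by its alignment $m\in\mathbb R$ with $z^1$ and its squared transverse norm $\rho>0$. Its cost per latent dimension and its typical overlap with $\xi^1$ are
$$I(m,\rho)=\tfrac12(m^2+\rho-1-\log\rho),\qquad K(m,\rho)=\mathbb E\,\sigma(y)\sigma(my+\sqrt\rho\,g).$$

Let $\Gamma_\rho$ be the set of distribution functions of finitely supported probability measures on $[0,\rho)$. For $\gamma\in\Gamma_\rho$ put
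$$\chi(t)=\int_t^\rho\gamma(s)\,ds,\qquad S(\gamma)=\frac12\int_0^\rho\Big(\frac1{\chi(t)}-\frac1{\rho-t}\Big)dt\ \ge0 .$$
Given a potential $U$, set $\Phi(\rho,\cdot)=U$. Proceed backwards over the intervals $[t,t')$ on which $\gamma$ takes a constant value $a$:
$$\Phi(t,x)=a^{-1}\log\mathbb E\,e^{a\Phi(t',\,x+\sqrt{t'-t}\,g)} . \tag{3}$$
For $a=0$ this is read as a plain expectation. Write $\Phi_\gamma[U]=\Phi(0,0)$. With $U_y(x)=\beta\sigma(y)\sigma(my+x)$, define
$$\psi(m,\rho,\beta)=\inf_{\gamma\in\Gamma_\rho}\big\{\mathbb E_y\Phi_\gamma[U_y]+\kappa S(\gamma)\big\},$$
$$\boxed{\ \alpha_1(\lambda)=\min_{m\in\mathbb R,\ \rho>0}\ \max_{0\le\beta\le\lambda}\ \big\{\kappa I(m,\rho)+\beta r^2-\psi(m,\rho,\beta)\big\}.\ } \tag{4}$$

**Theorem 1.** For every such $\sigma$ and all $\kappa,\lambda>0$, we have $-N^{-1}\log\pi_N\to\alpha_1(\lambda)$ in probability. If $\alpha\ne\alpha_1(\lambda)$, there are $\delta,c>0$ such that the following holds w.h.p. on the ball $\mathcal B=\{x:\|x-\xi^1\|\le\delta\sqrt N\}$.

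1. If $\alpha<\alpha_1(\lambda)$, then $p_1\ge1-e^{-cN}$. The energy is strictly convex on $\mathcal B$, and has a local minimum within $e^{-cN}$ of $\xi^1$. One update maps all of $\mathcal B$ to within $e^{-cN}$ of $\xi^1$.
2. If $\alpha>\alpha_1(\lambda)$, then $p_1\le e^{-cN}$. Hence deleting $\xi^1$ from the network changes the energy on $\mathcal B$ by an exponentially small amount.

The proof is in Appendix A. It optimizes over $\beta$ separately for each $(m,\rho)$, and shows that at fixed $(m,\rho)$ there is no first-order transition in $\beta$.

### 3.3 Replica symmetry

Let $\psi_{\rm RS}\ge\psi$ be the infimum over measures with a single atom $q$. Let $\alpha_{\rm RS}$ be (4) with $\psi_{\rm RS}$ in place of $\psi$. Explicitly, put $\chi=\rho-q$ and
$$f(\omega)=\log\mathbb E_g\,e^{\beta\sigma(y)\sigma(\omega+\sqrt\chi\,g)},$$
always evaluated at $\omega=my+\sqrt q\,g'$. Then
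$$\alpha_{\rm RS}=\inf_{m,\rho}\ \sup_{0\le\beta\le\lambda,\ 0\le q<\rho}\mathcal L,\qquad \mathcal L=\beta r^2-\mathbb Ef+\frac\kappa2\Big(m^2+\rho-1-\log\chi-\frac q\chi\Big). \tag{5}$$

The quantity $\beta r^2-\mathcal L$ is the replica functional of Achilli et al. with its conjugate variables eliminated, and with $q_d=m^2+\rho$, $q_0=m^2+q$. At its dominant saddle point it gives $\zeta_{\rm RS}=\sup_{m,\rho}(\psi_{\rm RS}-\kappa I)$. Inserting $\zeta_{\rm RS}$ in (2) and using $\sup\inf\le\inf\sup$, we get
$$\alpha_{\rm Leg}^{\rm RS}\le\alpha_{\rm RS}\le\alpha_1 .$$
Their formula is therefore always a rigorous lower bound.

Write $\langle\cdot\rangle$ for the average over $X=\omega+\sqrt\chi\,g$ with weight proportional to $e^{\beta\sigma(y)\sigma(X)}$. Put $\epsilon=\mathbb E\,\sigma(y)\langle\sigma(X)\rangle$.

**Theorem 2.**

(a) Let $\sigma(u)=u_+$. Then $\alpha_1=\alpha_{\rm RS}$ for all $\kappa,\lambda>0$. This value is $\mathcal L$ evaluated at a solution of
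$$\kappa m=\mathbb E[yf'],\qquad \kappa q=\chi^2\,\mathbb Ef'^2,\qquad \kappa(1-1/\chi)=\mathbb Ef'', \tag{6}$$
with either $\beta=\lambda$ or $\epsilon=r^2$. Moreover, $\alpha_1$ is strictly increasing in $\kappa$.

(b) Let $\sigma=\tanh$. For each $\lambda$, we have $\alpha_1=\alpha_{\rm RS}$ for all sufficiently small and all sufficiently large $\kappa$.

The proof is in Appendix B. The mechanism in (a) is the saturation of the capacity. However large $\lambda$ is, the optimal tilt obeys $\beta\sqrt\rho\le4\kappa/(1+2\kappa)$, which is too weak to break replica symmetry.

The linear case provides an elementary check. For $\sigma(u)=u$, the variable $H(z)$ is Gaussian given $(F,z^1)$. Its mean is $-N(1+o(1))$ and its variance is $\|F^\top\xi^1\|^2/D=N(1+1/\kappa+o(1))$. Thus
$$\alpha_1=\beta-\tfrac12\beta^2(1+1/\kappa),\qquad \beta=\min\{\lambda,\kappa/(1+\kappa)\}.$$
This is the value of $\mathcal L$ at the solution $m=\beta/\kappa$, $\chi=1$, $q=\beta^2/\kappa$ of (6).

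## 4 Low-dimensional manifolds

For small $\kappa$ the capacity is governed by the kernel $K$ alone. This limit also exposes the failure of (2).

**Theorem 3.**

(a) For every $\sigma$ and every $\lambda>0$, with $\inf\emptyset=\infty$,
$$\lim_{\kappa\to0}\frac{\alpha_1}{\kappa}=i_\sigma:=\inf\{I(m,\rho):K(m,\rho)\ge r^2\}.$$

(b) Let $\sigma(u)=(u-h)_+$, with $h$ large enough. Then $i_\sigma\ge1/4$, whereas $\alpha_{\rm Leg}\le4\kappa/h^2$ for all $\kappa,\lambda$. The latter bound holds whether (2) is computed with the exact $\zeta$ or with $\zeta_{\rm RS}$.

When $i_\sigma$ is finite, the network thus stores about $e^{i_\sigma D}$ patterns, regardless of $\lambda$. For the thresholded ReLU at small $\kappa$, the true exponent exceeds (2) by a factor of at least about $h^2/16$.

*Proof.* (a) Applying Jensen's inequality in (3) for the lower bound, and choosing $\gamma\equiv1$ for the upper bound, gives for $\beta\ge0$
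$$\beta K\le\psi\le\psi_{\rm RS}\le\Lambda(m,\rho,\beta):=\mathbb E_y\log\mathbb E_g\,e^{\beta\sigma(y)\sigma(my+\sqrt\rho g)}. \tag{7}$$
If $K(m,\rho)\ge r^2$, the maximum in (4) equals $\kappa I$. Hence $\alpha_1\le\kappa i_\sigma$.

Conversely, suppose that $\alpha_1/\kappa$ has a finite limit $i$ along some sequence $\kappa\to0$. Taking $\beta=0$ shows that the minimizers satisfy $I\le\alpha_1/\kappa$. A subsequence of them therefore converges to a point with $I(m,\rho)\le i$. At the minimizers, $\beta r^2-\Lambda\le\alpha_1\to0$. Since $\Lambda$ is continuous, the limit point satisfies $\beta r^2\le\Lambda$ for all $\beta\in(0,\lambda]$. Dividing by $\beta$ and letting $\beta\downarrow0$ gives $K\ge r^2$, so $i\ge i_\sigma$.

(b) Put $e_1=\mathbb E\sigma(y)$. The ratio $r^2/e_1$ is the mean of the density proportional to $s\,e^{-hs-s^2/2}$ on $s>0$. It is at most $2/h$, and is asymptotic to $2/h$ as $h\to\infty$.

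Both versions of $\zeta$ satisfy $\zeta(\beta)\ge\beta K(m,\rho)-\kappa I(m,\rho)$. For $\zeta_{\rm RS}$ this follows from (7). For the exact $\zeta$ it is the Gibbs variational inequality with trial law $z\sim\mathcal N(mz^1,\rho\,\mathrm{Id})$. The point $(0,1)$ gives $\zeta\ge0$. By convexity of $\sigma$,
$$K(2,1)\ge\mathbb E\,\sigma(y)\sigma(2y)\ge he_1\ge h^2r^2/2 ,$$
so the point $(2,1)$ gives $\zeta\ge\beta h^2r^2/2-2\kappa$. Averaging the two bounds with weights $1-2/h^2$ and $2/h^2$ yields $\beta r^2-\zeta\le4\kappa/h^2$.

Now suppose $I(m,\rho)\le1/4$. Then $|m|\le m_0:=2^{-1/2}$ and $\rho\le3$. For $y>h$,
$$\sigma(my+\sqrt\rho g)\le m_0\,\sigma(y)+\big(\sqrt\rho g-(1-m_0)h\big)_+ .$$
Consequently $K\le m_0r^2+e_1\mathbb E(\sqrt3g-(1-m_0)h)_+=(m_0+o(1))\,r^2$ as $h\to\infty$. This is less than $r^2$ for large $h$, so $i_\sigma\ge1/4$. ∎

## 5 Conclusions

The capacity of an MHN on a hidden manifold is given by (4) for every activation of at most linear growth. For ReLU, the RS functional is exact at the capacity. In general, however, the optimization over the latent order parameters cannot be exchanged with the Legendre transform.

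Several questions remain. For tanh at intermediate $\kappa$ the capacity is given by (4), but we have not reduced it to (5). We have not shown that (6) has a unique solution; the physical one is selected by (5). Finally, our results concern a typical pattern. They do not give the threshold for retrieving all patterns at once, nor describe the minima that other patterns may create near $\xi^1$ above capacity.

## A Proof of the capacity formula

### A.1 The perceptron free energy

The following formula was predicted by Györgyi and Reimann (2000). It was proved for a deterministic potential by OpenAI (2026), and for i.i.d. random potentials by Fu and Sohn (2026). We use the latter result as a black box. We write it in the normalization of the former, and take its hypotheses from the account in Chen and Mourrat (2026, §1.2).

**Theorem A.** Let $g_1,\dots,g_N$ be independent standard Gaussian vectors in $\mathbb R^d$, with $d/N\to\kappa$. Let $U_1,\dots,U_N$ be i.i.d. random functions, independent of the $g_i$, with a common bound on their suprema and Lipschitz constants. If $dw$ is the uniform probability measure on the unit sphere, then
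$$\frac1N\mathbb E\log\int e^{\sum_iU_i(\sqrt\rho\,g_i\cdot w)}dw\ \longrightarrow\ \inf_{\gamma\in\Gamma_\rho}\big\{\mathbb E\,\Phi_\gamma[U_1]+\kappa S(\gamma)\big\}.$$

The infimum is usually taken over all nondecreasing $\gamma$ with values in $[0,1]$. Restricting to $\Gamma_\rho$ changes nothing, because raising $\gamma$ by $\delta\gamma$ lowers $S$ and changes $\Phi_\gamma[U]$ by at most $\frac12\mathrm{Lip}(U)^2\|\delta\gamma\|_1$. By the bounded differences inequality, the convergence also holds in probability.

We need two properties of the recursion (3). First, $\Phi_\gamma$ is monotone and convex in $U$, and $\mathbb EU(\sqrt\rho g)\le\Phi_\gamma[U]\le\log\mathbb Ee^{U(\sqrt\rho g)}$. Write $\tilde U=(1-\eta)U+\eta\,[U+(\tilde U-U)/\eta]$ with $0<\eta<1$. Convexity and Cauchy–Schwarz then give
$$\Phi_\gamma[\tilde U]-\Phi_\gamma[U]\le\eta\Big(\tfrac12\log\mathbb Ee^{2U}-\mathbb EU+\tfrac12\log\mathbb Ee^{2|\tilde U-U|/\eta}\Big), \tag{8}$$
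where all functions are evaluated at $\sqrt\rho g$.

Second, let $Q$ be the law of the Markov chain started at $0$ whose Gaussian steps are tilted by $e^{a(\Phi(t',x')-\Phi(t,x))}$. If $U$ is replaced by $U+sV$, the change $\delta\Phi$ satisfies
$$\delta\Phi(t)=a^{-1}\log\mathbb E^Q_te^{a\,\delta\Phi(t')}\le\log\mathbb E^Q_te^{\delta\Phi(t')},$$
since $a\le1$. Iterating and applying Hoeffding's lemma, we obtain for bounded $V$
$$\Phi_\gamma[U+sV]\le\Phi_\gamma[U]+s\,\mathbb E^QV+\tfrac12s^2\|V\|_\infty^2 . \tag{9}$$

### A.2 The decay rate of $\pi_N$

We localize the norm and alignment of $z$ in the standard way (see, e.g., Camilli et al., 2026). Put $\hat z=z^1/\|z^1\|$ and $\nu=\|z^1\|/\sqrt D$, so that $\nu\to1$ in probability. Write $z=\sqrt D\,(m\hat z+\sqrt\rho\,w)$, with $w$ a unit vector orthogonal to $\hat z$.

Then $w$ is uniform and independent of $(m,\rho)$. Also $m\sim\mathcal N(0,1/D)$ and $D\rho\sim\chi^2_{D-1}$ are independent. Hence $(m,\rho)$ obeys a large deviation principle with speed $N$ and good rate $\kappa I$.

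Split row $i$ of $F$ into its component $y_i$ along $\hat z$ and its orthogonal part $g_i$. These are independent standard Gaussians, and
$$\xi^1_i=\sigma(\nu y_i),\qquad \xi_i(z)=\sigma(u_i),\qquad u_i=my_i+\sqrt\rho\,g_i\cdot w .$$
In particular $\|\xi^1\|^2/N\to r^2$ in probability.

Let $A(m,\rho)$ denote the maximum in (4). Taking $\beta=0$ gives $A\ge\kappa I$. Since $K(0,1)\ge0$, (7) gives $A(0,1)\le\lambda r^2$. We may therefore restrict (4) to the compact set $\mathcal C=\{\kappa I\le\lambda r^2+1\}$. Its complement has probability at most $e^{-N(\lambda r^2+1-o(1))}$, so it suffices to compute (1) on $\mathcal C$.

Choose bounded Lipschitz functions $\sigma_k\to\sigma$ almost everywhere, with a common linear growth bound. Put
$$H_k=\sum_i\sigma_k(y_i)\sigma_k(u_i)-Nr^2 .$$
Define $\psi_k$ and $A_k$ from $\sigma_k$, keeping the constant $r^2$ unchanged.

**Step 1: fixed $(m,\rho)$.** By Theorem A, for every real $\beta$,
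$$N^{-1}\log\int e^{\beta H_k}dw\to j(\beta):=\psi_k(m,\rho,\beta)-\beta r^2$$
in probability. The function $j$ is convex, being a limit of convex functions. Apply (9) with $\pm s$ to an almost optimal $\gamma$. This gives
$$j(\beta+s)+j(\beta-s)-2j(\beta)\le s^2\|\sigma_k\|_\infty^4 ,$$
so $j$ is differentiable. This way of obtaining differentiability from a Parisi formula follows Talagrand (2006) and Panchenko (2008).

Let $\beta_0$ minimize $j$ on $[0,\lambda]$. We claim that
$$N^{-1}\log\int\min(1,e^{\lambda H_k})\,dw\to j(\beta_0). \tag{10}$$
The upper bound follows from $\min(1,e^{\lambda H_k})\le e^{\beta_0H_k}$.

For the lower bound, fix $\eta>0$. By differentiability and Chernoff's inequality, the probability measure proportional to $e^{\beta_0H_k}dw$ concentrates on $\{|H_k/N-j'(\beta_0)|\le\eta\}$. The function $x\mapsto\min(0,\lambda x)-\beta_0x$ is $\lambda$-Lipschitz, and it vanishes at $x=j'(\beta_0)$. Indeed, $j'(\beta_0)$ is zero if $\beta_0$ is interior, nonpositive if $\beta_0=\lambda$, and nonnegative if $\beta_0=0$. On the concentration set we thus have $\min(1,e^{\lambda H_k})\ge e^{\beta_0H_k-\lambda\eta N}$. This proves (10).

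**Step 2: integration over $(m,\rho)$.** W.h.p. $\|F\|_{\rm op}\le C\sqrt N$. Then $H_k/N$ is Lipschitz in $(m,\sqrt\rho)$, uniformly in $w$ and $N$. Hence $\psi_k$ is continuous and (10) holds uniformly on $\mathcal C$. Laplace's method gives
$$-N^{-1}\log\int_{\mathcal C}\min(1,e^{\lambda H_k})\to\min_{\mathcal C}A_k , \tag{11}$$
where $\int_{\mathcal C}$ denotes the expectation over $z$ restricted to $(m,\rho)\in\mathcal C$.

**Step 3: removing the approximation.** Put $\Delta(y,u)=|\sigma(\nu y)\sigma(u)-\sigma_k(y)\sigma_k(u)|$ and
$$\varepsilon_{k,\nu}(t)=\mathbb E_y\log\sup_{\mathcal C}\mathbb E_g\,e^{t\Delta(y,\,my+\sqrt\rho g)} .$$
For fixed $t>0$, this tends to $0$ as $k\to\infty$ and $\nu\to1$. To see this, note that $\sigma(\nu y)\to\sigma(y)$ in probability, hence almost surely along subsequences. For fixed $y$, the densities of $my+\sqrt\rho g$ over $\mathcal C$ are all bounded by $C_ye^{-cu^2}$, and $\Delta\le C(1+|y|)(1+|u|)$. Dominated convergence therefore applies in $u$. It then applies in $y$, because the logarithm is at most $C_t(1+y^2)$.

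Use (8) in both directions, with $\nu=1$, and let $k\to\infty$ and then $\eta\to0$. This shows that $\psi_k\to\psi$ uniformly on $\mathcal C\times[0,\lambda]$. Consequently $\psi$ is continuous, it is convex in $\beta$, and $\min_{\mathcal C}A_k\to\alpha_1$.

Markov's inequality in the $g_i$ and the law of large numbers in the $y_i$ give
$$N^{-1}\log\int_{\mathcal C}e^{t|H-H_k|}\le\varepsilon_{k,\nu}(t)+o_{\mathbb P}(1).$$
Put $W=\min(1,e^{\lambda H})$ and $W_k=\min(1,e^{\lambda H_k})$. Since $W\le W_ke^{\lambda|H-H_k|}$ and $W_k\le1$, Hölder's inequality yields
$$\int_{\mathcal C}W\le\Big(\int_{\mathcal C}W_k\Big)^{1-\eta}\Big(\int_{\mathcal C}e^{\lambda|H-H_k|/\eta}\Big)^{\eta}.$$
The same holds with $W$ and $W_k$ exchanged. Let $N\to\infty$, then $k\to\infty$, then $\eta\to0$. By (11), $-N^{-1}\log\pi_N\to\alpha_1$ in probability.

### A.3 Retrieval

W.h.p. both $\|F\|_{\rm op}$ and $\max_\mu\|z^\mu\|$ are $O(\sqrt N)$, so $\max_\mu\|\xi^\mu\|\le C\sqrt N$. Moving from $\xi^1$ to any $x\in\mathcal B$ therefore changes each exponent $\lambda x\cdot(\xi^\mu-\xi^1)$ by at most $2\lambda C\delta N$. For small $\delta$, Lemma 1 gives both bounds on $p_1$.

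Below capacity, we have on $\mathcal B$
$$\|T(x)-\xi^1\|\le2C\sqrt N(1-p_1),\qquad \|\nabla T\|_{\rm op}=\lambda\|\mathrm{Cov}_p(\xi)\|_{\rm op}\le4\lambda C^2N(1-p_1).$$
Thus $T$ is a contraction of $\mathcal B$ into itself, and $\nabla^2E=\mathrm{Id}-\nabla T\succ0$. The fixed point of $T$ is the required minimum, after decreasing $c$ if necessary.

Above capacity, deleting $\xi^1$ changes the energy by $-\lambda^{-1}\log(1-p_1)$, which is exponentially small. This proves Theorem 1. ∎

## B Proof of replica symmetry

### B.1 A sufficient condition

**Lemma 2.** Suppose that $\sigma$ is Lipschitz and that $\sigma'$ takes values in an interval of length $\ell$. Put $\theta=\beta\ell\sqrt\rho$. Then $\psi=\psi_{\rm RS}$ whenever
$$R(\theta):=\mathbb E\Big(\frac{\theta|\sigma(y)|}{\sqrt{2\pi}}+\frac{\theta^2\sigma(y)^2}{4}\Big)^2<\kappa .$$

*Proof.* We use the stochastic representation of the Parisi equation (Auffinger and Chen, 2015; Jagannath and Tobasco, 2016). Fix $y$ and $\gamma\in\Gamma_\rho$. The function (3) solves
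$$\Phi_t+\tfrac12(\Phi_{xx}+\gamma\Phi_x^2)=0,$$
and its spatial derivatives are bounded on each $[0,t']$ with $t'<\rho$. Let $dX_t=\gamma\Phi_x\,dt+dB_t$ with $X_0=0$, and put $M_t=\Phi_x(t,X_t)$. Itô's formula gives
$$dM=\Phi_{xx}\,dB,\qquad d\Phi_{xx}=-\gamma\Phi_{xx}^2\,dt+\Phi_{xxx}\,dB .$$
For $t<t'<\rho$ it follows that
$$(t'-t)\,\Phi_{xx}(t,X_t)=\mathbb E_t[M_{t'}(B_{t'}-B_t)]+\mathbb E_t\int_t^{t'}(t'-s)\,\gamma\,\Phi_{xx}^2\,ds .$$
Being an average of $U_y'$, the martingale $M$ stays in an interval of length $b=\beta\ell|\sigma(y)|$. The first term is therefore at most $b\sqrt{(t'-t)/2\pi}$ in absolute value. The second is at most $(t'-t)\mathrm{Var}_t(M_{t'})\le(t'-t)b^2/4$. Let $t'\uparrow\rho$, use $\chi(t)\le\rho-t\le\rho$, and average over $y$:
$$\chi(t)^2\,\mathbb E\,\Phi_{xx}(t,X_t)^2\le R(\theta). \tag{12}$$
Hence
$$G(t):=\mathbb EM_t^2-\kappa\int_0^t\chi(s)^{-2}ds$$
is strictly decreasing on $[0,\rho)$, for every $\gamma$.

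Now fix the masses $w_j$ of the atoms and minimize $\mathbb E_y\Phi_\gamma+\kappa S$ over their positions $q_j$. A minimizer exists, because $S\to\infty$ when the top atom approaches $\rho$. Merge any coinciding atoms.

The first variation of $\Phi_\gamma$ is $\frac12\int\delta\gamma(t)\,\mathbb EM_t^2\,dt$, as one sees by linearizing the equation along $X$. That of $S$ is $-\frac12\int\delta\gamma(t)\int_0^t\chi^{-2}ds\,dt$. The derivative in $q_j$ is therefore $-\frac12w_jG(q_j)$.

Suppose that at least two atoms remain. The lowest can move up and the highest can move down, so $G(q_{\min})\le0\le G(q_{\max})$. This contradicts strict decrease, so the minimizer has a single atom. ∎

### B.2 The optimal point

From now on $\sigma$ is ReLU or tanh, so we may take $\ell=1$. Put $A_{\rm RS}(m,\rho)=\max_{\beta,q}\mathcal L$. Parametrize $q$ by $\chi/\rho\in(0,1]$. Since $\mathcal L\to-\infty$ as $\chi/\rho\to0$, the maximum is locally taken over a fixed compact set. Thus $A_{\rm RS}$ is continuous. Since $A_{\rm RS}\ge\kappa I$, it attains its minimum, and we fix a minimizer $(m,\rho)$.

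**Reduction.** To prove $\alpha_1=\alpha_{\rm RS}$, it suffices to find one maximizer $(\beta_0,q)$ with $R(\beta_0\sqrt\rho)<\kappa$. In that case Lemma 2 gives $\psi=\psi_{\rm RS}$ near $\beta_0$. So $\beta_0$ is a local, hence global, maximum of the concave function $\beta r^2-\psi$ on $[0,\lambda]$. This gives $\alpha_1\le A(m,\rho)=\alpha_{\rm RS}$, and the reverse inequality always holds.

**Stationarity.** Gaussian differentiation gives
$$\partial_\beta\mathcal L=r^2-\epsilon,\qquad \partial_m\mathcal L=\kappa m-\mathbb E[yf'],$$
$$\partial_q\mathcal L\big|_\rho=\tfrac12\big(\mathbb Ef'^2-\kappa q/\chi^2\big),\qquad \partial_\rho\mathcal L\big|_\chi=\tfrac12\big(\kappa(1-1/\chi)-\mathbb Ef''\big).$$
Every maximizer satisfies $\kappa q=\chi^2\mathbb Ef'^2$. This includes the boundary $q=0$, where $\partial_q\mathcal L\ge0$. At a maximizer, the $\rho$-derivative is therefore the same at fixed $\chi$ and at fixed $\chi/\rho$.

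The maximizer is not yet known to be unique. By Danskin's theorem (1967), however, zero lies in the convex hull of the gradients $\nabla_{m,\rho}\mathcal L$ at the maximizers. Otherwise they would have a common descent direction. Writing a bar for the corresponding average,
$$\kappa m=\overline{\mathbb E[yf']},\qquad \kappa\big(1-\overline{1/\chi}\big)=\overline{\mathbb Ef''}. \tag{13}$$

No maximizer has $\beta=0$. If one did, (7) would give $\Lambda\ge\beta r^2$ on $[0,\lambda]$, and hence $K\ge r^2$. Strict Jensen would then give $\mathcal L<\kappa I$ for all $\beta>0$, leaving $\beta=q=0$ as the only maximizer. By (13), $(m,\rho)=(0,1)$. But there $K=(\mathbb E\sigma(y))^2<r^2$, a contradiction.

Every maximizer thus has $\beta>0$, $q>0$ and $\epsilon\le r^2$, with $\epsilon=r^2$ unless $\beta=\lambda$.

### B.3 ReLU

Here $r^2=1/2$ and $f'=\beta y_+\langle\mathbf 1_{X>0}\rangle\ge0$. Also $f''\ge0$, since the potential is convex. By (13), $m\ge0$ and $\overline{1/\chi}\le1$.

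**A bound on $m$.** Since $\langle X\rangle=\omega+\chi f'$, every maximizer satisfies
$$\tfrac12\ge\epsilon\ge\mathbb E[y_+\langle X\rangle]=\tfrac m2+\chi\,\mathbb E[yf'].$$
In particular $m\le1$. Dividing by $\chi$ and averaging gives $\kappa m\le(1-m)/2$, that is,
$$m\le\frac1{1+2\kappa}. \tag{14}$$

**A bound on $\beta$.** The tilt increases the probability of $X>0$. Hence $\mathbb E[yf']\ge\beta\Pi/4$, where $\Pi=4\,\mathbb E[y_+^2\mathbf 1\{my+\sqrt\rho g>0\}]$. In polar coordinates, with $\tan\vartheta=m/\sqrt\rho$,
$$\Pi=1+\frac2\pi(\vartheta+\sin\vartheta\cos\vartheta)\ge1+\frac4\pi\,\frac{m\sqrt\rho}{m^2+\rho}. \tag{15}$$
By (13),
$$\Pi\,\bar\beta\le4\kappa m . \tag{16}$$

**A bound on $\rho$.** Homogeneity of the ReLU and Gaussian integration by parts give
$$\beta\epsilon=\mathbb E\langle X\,\beta y_+\mathbf 1_{X>0}\rangle=m\,\mathbb E[yf']+\rho\,\mathbb Ef''+\chi\,\mathbb Ef'^2 .$$
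At a maximizer the last term equals $\kappa(\rho/\chi-1)$. Averaging with (13), and then using (16) with $\Pi\ge1$,
$$\kappa(m^2+\rho-1)=\overline{\beta\epsilon}\le\bar\beta/2\le2\kappa m .$$
So $m^2+\rho\le v^2$, where $v=\sqrt{1+2m}\in[1,\sqrt3]$. By (15),
$$\frac{\Pi}{\sqrt\rho}\ge\frac1v+\frac2\pi\,\frac{v^2-1}{v^2}=1+\frac{v-1}{v}\Big[\frac2\pi\Big(1+\frac1v\Big)-1\Big]\ge1 .$$
The last step holds because $1+1/\sqrt3>1.577>\pi/2$.

**Replica symmetry.** Combining this with (14) and (16), some maximizer has
$$\theta=\beta_0\sqrt\rho\le\Pi\bar\beta\le2s,\qquad s=\frac{2\kappa}{1+2\kappa}\in(0,1).$$
The moments $\mathbb Ey_+^2=\frac12$, $\mathbb Ey_+^3=\frac2{\sqrt{2\pi}}$ and $\mathbb Ey_+^4=\frac32$ give
$$R(\theta)=\frac{\theta^2}{4\pi}+\frac{\theta^3}{2\pi}+\frac{3\theta^4}{32}.$$
Since $1/\kappa=2(1-s)/s$,
$$\frac{R(\theta)}{\kappa}\le\frac2\pi s(1-s)+\frac8\pi s^2(1-s)+3s^3(1-s)\le\frac1{2\pi}+\frac{32}{27\pi}+\frac{81}{256}<0.86 .$$
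By the reduction in B.2, $\alpha_1=\alpha_{\rm RS}$.

**The saddle-point equations.** We now show that the maximizer is unique, so that (13) becomes (6). At fixed $(m,\rho)$,
$$-\mathcal L_{qq}=\tfrac12\big(\kappa/\chi^2-\mathbb Ef''^2\big)+\mathbb E[f'^2f'']+\kappa q/\chi^3 .$$
For $\beta$ near $\beta_0$ this is positive for all $q$, by (12). The optimal $q$ is therefore unique and depends smoothly on $\beta$.

At that $q$, the last two terms add up to $\mathbb E[f'^2\mathrm{Var}X]/\chi^2$, because $\mathrm{Var}X=\chi+\chi^2f''$. Here variances and covariances refer to $\langle\cdot\rangle$. With $V=y_+X_+$,
$$-\mathcal L_{\beta\beta}=\mathbb E\,\mathrm{Var}V>0,\qquad \mathcal L_{\beta q}=\mathbb E[f'\,\mathrm{Cov}(V,X)]/\chi .$$
Cauchy–Schwarz gives $\mathcal L_{\beta q}^2<\mathcal L_{\beta\beta}\mathcal L_{qq}$. Hence $\psi=\psi_{\rm RS}$ is strictly convex near $\beta_0$, and $\beta_0$ is the only maximum of the concave function $\beta r^2-\psi$. Any maximum of $\beta r^2-\psi_{\rm RS}$ is also a maximum of $\beta r^2-\psi$, since the former function is no larger and has the same maximal value. Uniqueness follows.

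**Monotonicity.** By (6), $\chi\ge1$ and $m>0$. Therefore
$$\partial_\kappa\mathcal L=\tfrac12\big[m^2+(\chi-1-\log\chi)+q(1-1/\chi)\big]>0 .$$
Keep $(m,\rho)$ fixed and apply Danskin's theorem in $\kappa$. This gives $\alpha_1(\kappa')<\alpha_1(\kappa)$ for all $\kappa'$ slightly below $\kappa$. By (5), $\alpha_1$ is continuous in $\kappa$. Its minimum on any compact interval is thus attained only at the left endpoint, so it is strictly increasing. This proves Theorem 2(a).

### B.4 Hyperbolic tangent

As $m_0\to\infty$, we have $K(m_0,1)\to\mathbb E|\tanh y|>r^2$. Fix $m_0$ with $K(m_0,1)\ge r^2$. Then
$$\kappa I(m,\rho)\le\alpha_{\rm RS}\le\kappa I(m_0,1),$$
so the minimizer lies in a compact set that does not depend on $\kappa$.

For large $\kappa$, the condition $R(\beta\sqrt\rho)<\kappa$ therefore holds for all $\beta\le\lambda$.

For small $\kappa$, note that the tilt multiplies densities by at least $e^{-2\lambda}$. Hence
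$$\mathbb E[yf']\ge\beta e^{-2\lambda}\,\mathbb E\big[y\tanh y\ \mathrm{sech}^2(my+\sqrt\rho g)\big]\ge c\beta ,$$
with $c>0$ independent of $\kappa$. By (13), some maximizer has $\beta_0\le\kappa m/c$, and then $R(\beta_0\sqrt\rho)=O(\kappa^2)<\kappa$.

In both cases the reduction in B.2 applies, which proves Theorem 2(b). ∎
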